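\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Power-law divergence of the critical shear viscosity in Model H with Ising statics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive exact lower bounds on the dynamic critical exponents of Model~H, which is expected to govern the dynamics near the QCD critical point. Neither the mode couplings nor the static interactions are treated approximately. For a fluid with the equilibrium fluctuations of the critical Ising model, in a periodic box of size $L$, we prove that the shear viscosity grows at least as $L^{\kappa}$ and the correlation time of the order parameter at least as $L^{d+\kappa}$, with $\kappa>0$. In $d=2$ the result is unconditional. It gives $z_\phi>2$ and rules out the vanishing viscosity exponent found in functional renormalization group and mode-coupling calculations. In $d=3$ it gives $z_\phi>3$ under two standard assumptions on the statics alone.
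\end{abstract}

\maketitle

\paragraph{Introduction.}
The search for the QCD critical point in heavy-ion collisions relies on fluctuations that have only a finite time to build up \cite{BR}. How fast they do so is a question of critical dynamics, and here QCD is expected to behave like an ordinary fluid at its liquid-gas critical point \cite{SS}. In this universality class, Model~H of Ref.~\cite{HH}, the shear viscosity diverges with the correlation length as $\xi^{x_\eta}$ and the correlation time of the order parameter as $\xi^{z_\phi}$. Dynamic scaling relates the two by $z_\phi=d+x_\eta$.

The known theoretical values of $x_\eta$ come from expansions, truncations or simulations. In $d=3$, the real-time functional renormalization group (FRG) of Roth, Ye, Schlichting and von Smekal gives $x_\eta\approx0.051$ \cite{Roth}, and $0.047$ to $0.06$ in a later extension \cite{Roth2}. The two-loop $\epsilon$-expansion gives $0.071$ \cite{Adz} and three-loop mode-coupling theory $0.068$ \cite{Hao}, compared with the measured $0.0690(6)$ \cite{CVX}. Simulations find $z_\phi=3.013(58)$ \cite{Sim1}.

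In $d=2$ even the qualitative behavior has remained unsettled. The $\phi^4$-truncation of Ref.~\cite{Roth} yields
\begin{equation}
x_\eta=\frac{(d-2)(4-d)}{2(d-1)(d+2)(1+\bar m^2)+d-2}\,, \label{frg}
\end{equation}
with $\bar m^2$ the fixed-point mass. This vanishes at $d=2$, as do the improved truncations of that work and the mode-coupling result of Ohta and Kawasaki \cite{OK}. Another FRG study finds very small values \cite{Chen}, while the $\epsilon$-expansion extrapolates to a positive one. Simulations give $z_\phi\simeq2$ from order-parameter correlations \cite{Sim1}, but $x_\eta\approx0.4$ from a fit of the Kubo integral in a model without self-advection \cite{Sim2}.

Exact inequalities for dynamic exponents are known for relaxational dynamics, see e.g.\ Ref.~\cite{MSW}. For reversible couplings, variational bounds on the resolvent have been used to establish divergent transport coefficients in driven lattice gases \cite{LQSY}. Scale-by-scale arguments have produced power laws for a particle in a random flow \cite{ABK}. We know of no published proof that $x_\eta>0$ in Model~H.

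In this paper we give such a proof for the fully interacting theory. We combine the variational method with a trial function that extends over all length scales. The construction borrows the idea of Roscoe's theory of polydisperse suspensions \cite{Roscoe}, in which each size class multiplies the viscosity by a fixed factor. Here the critical fluctuations take the place of the suspended particles. We first specify the model and the static input, then derive the variational bounds, and finally discuss the resulting exponents. The estimates are carried out in the Supplemental Material (SM).

\paragraph{Equations of motion for Model H.}
We take as Landau-Ginzburg-Wilson free energy the exact coarse-grained free energy of the critical Ising model. Let $s_x=\pm1$ be nearest-neighbor Ising spins at $T_c$ on a periodic lattice of side $L$, in $d=2$ or $3$. Let $\Phi$ equal $s_x+\gamma_x$ on the unit cell around $x$, with independent standard normal variables $\gamma_x$. The order parameter $\phi$ is obtained by translating $\Phi$ by a uniformly random vector and keeping the Fourier modes below a cutoff $\Lambda<\pi$. We write its probability density as $e^{-F[\phi]}$, in units where temperature and mode coupling equal one.

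This $F$ contains all interactions. It is the sum of a quadratic form and a smooth function with bounded derivatives. It is also invariant under continuous translations, so that the cutoff does not spoil momentum conservation. With the velocity $v=j/\rho$, Model~H reads
\begin{subequations}\label{eom}
\begin{align}
\partial_t\phi&=\sigma\nabla^2\frac{\delta F}{\delta\phi}-\mathcal P\,(v\cdot\nabla\phi)+\theta\,,\\
\partial_tj&=\mathcal T\Big[\eta\nabla^2v+\frac{\delta F}{\delta\phi}\nabla\phi-(v\cdot\nabla)j\Big]+\zeta\,.
\end{align}
\end{subequations}
Here $\mathcal P$ projects onto modes below $\Lambda$, and $\mathcal T$ onto transverse modes with $0<|q|\le\Lambda/2$. The white noises obey the fluctuation-dissipation relation, and $\sigma,\eta,\rho>0$ are arbitrary. We work in the equilibrium state $\propto\exp(-F-\int j^2/2\rho)$.

We use two properties of the critical Ising model.

(A) The free energy of an interface is bounded. That is, $Z_{++}/Z_{+-}\le C$ for all $R$, where $Z_{+\pm}$ are the partition functions of the region between concentric cubes of sides $R$ and $4R$, with equal or opposite boundary spins.

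(B) Let $G$ be the two-point function on $\mathbb Z^d$ and $m(\ell)^2=G(\lceil\ell\rceil e_1)$. For some $\Delta<1$ and all $1\le r\le R$,
\begin{equation}
m(R)\ge c\,(r/R)^{\Delta}\,m(r)\,.
\end{equation}

In $d=2$ both are theorems. The ratio $Z_{+-}/Z_{++}$ is the probability that no random-cluster path joins the two wired boundaries. Crossing probabilities of rectangles of fixed shape are bounded away from $0$ and $1$, uniformly in size and boundary conditions \cite{DHN}. With the FKG inequality this gives a separating dual circuit with probability bounded below, and hence (A). Property (B) holds with $\Delta=1/8$ \cite{Wu}.

In $d=3$ we assume both. Property (A) is hyperscaling of the interface free energy. Property (B) amounts to $\eta_\perp<1$ for the anomalous dimension, whose value is $0.036$ \cite{Kos}. Related bounds in three dimensions have appeared very recently \cite{3d}, but we do not rely on them.

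\paragraph{Variational approach to Model H.}
For an observable $O$ with zero mean, let
\begin{equation}
Q(O)=\mathrm{Re}\int_0^\infty\! dt\,e^{-\lambda t}\langle O^*(0)O(t)\rangle\,,\quad\lambda\to0^+,
\end{equation}
and let $t[O]=Q(O)/\langle|O|^2\rangle$ be its correlation time. Our bounds hold for every limit point. We define the physical viscosity from the longest shear wave, $q=2\pi e_1/L$, and the order-parameter correlation time from the slowest mode,
\begin{equation}
\eta_L=\frac{\rho}{q^2\,t[j_2(q)]}\,,\qquad t_L=\max_{p\neq0}t[\phi(p)]\,.
\end{equation}
Equivalently, $\eta_L=L^d/Q(O_0)$ with $O_0=\int\Sigma^0\cdot\nabla v$ and the external stress $\Sigma^0=e^{iq\cdot x}(e_1e_2+e_2e_1)$. Without mode couplings $\eta_L=\eta$.

The generator $\mathcal L$ of Eqs.~\eqref{eom} has a symmetric part $\mathcal L_s$ from dissipation and noise, and an antisymmetric part from the mode couplings. On a functional $f[\phi]$ the latter acts as $D_vf$, the rate of change of $f$ under advection by $v$. To a stress field $\Sigma[\phi]$ and such an $f$ we assign the cost
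\begin{equation}
\mathcal E(\Sigma,f)=\int d^dx\,\Big\langle\frac{|\Sigma|^2}{\eta}+\sigma\Big|\nabla\frac{\delta f}{\delta\phi}\Big|^2\Big\rangle\,.
\end{equation}
Put $h=(\lambda-\mathcal L)^{-1}O$ and $\langle h,f\rangle_1=\langle h,(\lambda-\mathcal L_s)f\rangle$. Then $\langle h,h\rangle_1\le Q(O)$, and antisymmetry gives
\begin{equation}
\langle O,f\rangle=\langle h,f\rangle_1+\langle h,D_vf\rangle\,. \label{res}
\end{equation}
As $\lambda\to0$, the first term involves only $\delta h/\delta\phi$. After a Gaussian integration by parts, $\langle h,\int\Sigma\cdot\nabla v\rangle$ involves only $\nabla\,\delta h/\delta j$. By the Cauchy-Schwarz inequality their sum or difference is at most $(Q\mathcal E)^{1/2}$. Hence
\begin{equation}
Q(O)\ge\frac{|\langle O,f\rangle|^2}{\mathcal E(\Sigma,f)}\quad\text{if}\quad D_vf=\int\Sigma\cdot\nabla v\,. \label{low}
\end{equation}
For $O=O_0$ the left-hand side of Eq.~\eqref{res} vanishes. Then $Q(O_0)=\langle h,O_0-D_vf\rangle-\langle h,f\rangle_1$, so that
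\begin{equation}
Q(O_0)\le\mathcal E(\Sigma,f)\quad\text{if}\quad O_0-D_vf=\int\Sigma\cdot\nabla v\,. \label{up}
\end{equation}
These are the resolvent bounds of Ref.~\cite{LQSY}, adapted to Model~H. They hold with or without self-advection of $j$. The second has a simple meaning: the order parameter carries part of the external stress, and only the remainder $\Sigma$ drives a flow.

\paragraph{Dynamic critical behavior of Model H.}
Our main result is the following. If (A) and (B) hold, there are $\kappa>0$ and $c>0$ such that for all large $L$
\begin{equation}
\eta_L\ge c\,L^{\kappa}\,,\qquad t_L\ge c\,L^{d+\kappa}\,. \label{main}
\end{equation}
The exponent $\kappa$ does not depend on $\sigma$, $\eta$ or $\rho$. In terms of finite-size scaling exponents,
\begin{equation}
x_\eta\ge\kappa>0\,,\qquad z_\phi\ge d+\kappa>d\,.
\end{equation}
The two bounds are derived separately, without assuming dynamic scaling.

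They follow from a single construction. Let $O$ be either $O_0$, or $D_vO_p$ with $O_p=m(L)^{-1}\int e^{ip\cdot x}\phi$. In the SM we find $p\neq0$ with $|p|\le C/L$ and $\langle|O_p|^2\rangle\ge cL^{2d}$. In both cases we then construct $f$ and $\Sigma$ with
\begin{equation}
O-D_vf=\int\Sigma\cdot\nabla v\,,\qquad \mathcal E(\Sigma,f)\le CL^{d-\kappa}\,, \label{screen}
\end{equation}
and with $\langle|f|^2\rangle\le\frac14\langle|O_p|^2\rangle$. The bound on $\eta_L$ is now Eq.~\eqref{up}. The bound on $t_L$ is Eq.~\eqref{low} for the observable $O_p$ and the trial function $O_p-f$. The additional diffusion cost of $O_p$ is only $O(L^{d-2+2\Delta})$.

The construction starts from a quadratic observable $\tau$ whose mean response to a uniform strain equals that strain. A slowly varying stress $\Sigma$ is then cancelled on average by $f=\int\Sigma\cdot\tau$. If $\tau$ is spread over many octaves, the fluctuating remainder is small. This remainder is again a stress, and we treat it in the same way at shorter distances.

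The difficulty is that the new stress depends on $\phi$ at all the scales used before, and these dependences are advected too. If each of them contributed a fixed error, the errors would grow with the number of steps, and no power law would follow. We avoid this by averaging over position between successive scales. Cubic symmetry forces the averaged quantities to have zero mean. By (A), the errors then decay geometrically with the separation in scale. Diffusion can be neglected throughout, because its relative cost at scale $\ell$ is of order $\ell^{2\Delta-2}$.

In $d=2$, Eq.~\eqref{main} excludes the value $x_\eta=0$ of Eq.~\eqref{frg}, also with logarithmic corrections. The following observation, which is not part of the proof, indicates the origin of that zero. For Gaussian statics with susceptibility $\chi_p$, and $f=\frac12\int_pa(p)|\phi_p|^2$, the least viscous cost per volume is
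\begin{equation}
\frac1{2\eta}\int_p\int_q\frac{|\mathcal T_q\,p|^2}{q^2}\,\chi_p\chi_{p+q}\,\big[a(p)-a(p+q)\big]^2 .
\end{equation}
The bracket vanishes at $q=0$, because a uniform flow cannot relax the total stress. The cross term is a vertex correction of the kind studied in $d=3$ in Ref.~\cite{Hao}. Dropping it leaves the integral $\int d^dq/q^2$ and hence a pole $1/(d-2)$. The same pole appears in the FRG flow of the mobility, and it forces Eq.~\eqref{frg} to zero.

\paragraph{Summary \& Outlook.}
We have shown that the shear viscosity of Model~H diverges as a power of the system size, and that the order parameter relaxes more slowly than $L^d$ by a power. The result holds for the interacting Ising critical point and for arbitrary bare transport coefficients. It is unconditional in two dimensions, where it decides between the conflicting predictions for $x_\eta$. In three dimensions, the case relevant for QCD, it rests on the static properties (A) and (B).

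We have not computed $\kappa$. The value that our estimates would give is very small, and it does not replace the numerical determinations in $d=3$. Equation~\eqref{main} does provide an exact test for approximation schemes: a reliable FRG truncation must keep $x_\eta$ positive at $d=2$. Including the ladder corrections to the stress vertex is a natural next step toward its actual value.

\newpage
\onecolumngrid

\section*{Supplemental Material}

Here we prove Eq.~\eqref{screen}. The construction has three parameters, two large integers $P$ and $J$ and the exponent $\kappa$, which are fixed in this order. Until the final estimates, the constants $C,c>0$ are independent of them and of $L$. Logarithms are to base $2$, and radii are rounded up to dyadic fractions of $L$.

Until the last paragraph we work with the untranslated field $\Phi$. We write $\Phi(\psi)=\int\Phi\psi$ and $D_v\Phi(\psi)=\Phi(v\cdot\nabla\psi)$, where $v$ is smooth, divergence free and has zero mean. We put $\|X\|=\langle|X|^2\rangle^{1/2}$, with a supremum over positions if $X$ is a field. A field $X(x)$ is \emph{covariant} if it arises from $X(0)$ by translating $\Phi$. It has \emph{radius} $r$ if it depends only on $\Phi$ within distance $r$ of $x$. Stresses take values in the space $\mathbb S$ of symmetric traceless tensors, and contractions are implicit.

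\paragraph{Static estimates.}
Let $Z(s',s'')$ be the partition function of the annulus in (A) with arbitrary boundary spins. The FKG lattice condition survives the sum over interior spins \cite{KR}. Therefore
\[
\ln\frac{Z(s',s'')\,Z(-,-)}{Z(s',-)\,Z(-,s'')}
\]
increases in both arguments and lies between $0$ and $2\ln(Z_{++}/Z_{+-})$. By (A), each annulus is thus a transfer kernel with bounded cross ratios. By Birkhoff's theorem \cite{Birk}, the logarithmic cross ratios of a product of such kernels decay geometrically with the number of factors. Hence there is $\delta\in(0,\frac12)$ with
\begin{equation}
|\langle XY\rangle-\langle X\rangle\langle Y\rangle|\le C(r/R)^{2\delta}\langle|X|\rangle\langle|Y|\rangle \label{mix}
\end{equation}
whenever $X$ depends on $\Phi$ in a ball of radius $r\ge1$, and $Y$ on $\Phi$ outside the concentric ball of radius $R\ge Cr$. For the same reason, the distributions in the small ball on the torus and on $\mathbb Z^d$ agree up to a factor $1+O((r/L)^{2\delta})$. Applied to $|X|^2$ and $|Y|^2$, Eq.~\eqref{mix} gives
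\begin{equation}
\|XY\|\le2\|X\|\,\|Y\|\qquad\text{for large }R/r\,. \label{fac}
\end{equation}

We call a covariant field \emph{centered} if its mean, averaged over a lattice cell, vanishes. A \emph{kernel of scale} $u$ is a function $k$, supported in a ball of radius $Cu$, with $|k|+u|\nabla k|\le Cu^{-d}$. If $\Theta$ is centered and has radius $r$, then for $u\ge r\ge1$
\begin{equation}
\Big\|\int k\,\Theta\Big\|\le C(r/u)^{\delta}\|\Theta\|\,. \label{lln}
\end{equation}
The mean is $O(\|\Theta\|/u)$ because $\langle\Theta(x)\rangle$ is periodic. The variance is bounded by integrating Eq.~\eqref{mix}. This variance bound applies to any integrand of radius $r$ and norm $O(u^{-d})$ on a ball of radius $Cu$.

The inequalities $G(|x|_1e_1)\le G(x)\le G(|x|_\infty e_1)$ \cite{MMS} and (B) show that $G(x)$ is comparable to $m(|x|)^2$. Higher spin correlations are bounded by the sum over pairings \cite{New}. Since $2\Delta<d$, every moment of $\Phi(\psi)/m(\ell)$ is therefore bounded uniformly in $\ell$, provided $|\psi|\le\ell^{-d}$ and $\psi$ is supported in a ball of radius $\ell$. For $\ell\sim L$ one first splits $\psi$ into smaller pieces.

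We call such a $\psi$ \emph{normalized} on that ball if also $\int|\nabla\psi|\le1/\ell$. Fix $\alpha\in(\Delta,1)$ and define
\begin{equation}
W(\psi)=\ell^{-\Delta}+\sup\,(u/\ell)^{\alpha}|\Phi(g)|\,.
\end{equation}
The supremum runs over $u\le\ell$ and over all $g$ that are normalized on a ball of radius $u$ and supported in $\mathrm{supp}\,\psi$. Thus $W(\psi)$ bounds $|\Phi(\psi)|$ and depends only on $\Phi$ on the support. Replacing $\psi$ by such a $g$ increases $W$ by at most a factor $(\ell/u)^\alpha$. Moreover,
\begin{equation}
\langle W(\psi)^4\rangle\le C\,m(\ell)^4\,. \label{Wmom}
\end{equation}
To see this, let $Y$ be the supremum of $(u'/\ell)^\alpha|\bar\Phi_{B}|$ over dyadic cubes $B$ of side $u'\le C\ell$ near the ball, where $\bar\Phi_B$ is the average over $B$. By (B) and a union bound, $Y/m(\ell)$ has bounded moments of any order above $d/(\alpha-\Delta)$. The Haar expansion of $g$ gives $|\Phi(g)|\le C\sum_i2^{-i}\max|\bar\Phi_B|$, with cubes of side $2^{-i}u$. Hence $(u/\ell)^\alpha|\Phi(g)|\le CY\sum_i2^{-(1-\alpha)i}$.

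Finally we choose the wave vector $p$. A block average at scale $\varepsilon L$ has variance at least $c\,m(L)^2$. For small fixed $\varepsilon$, two distant blocks are nearly uncorrelated by Eq.~\eqref{mix}, so their difference obeys the same bound. This difference has no zero mode and rapidly decaying Fourier coefficients. All modes satisfy $\|O_p\|\le CL^d$. After averaging over translations it follows that some $0<|p|\le C/L$ has $\|O_p\|\ge cL^d$.

\paragraph{Strain representation.}
We say that $\psi$ has \emph{resolution} $h$ if $h^{|\beta|}\partial^\beta\psi/\beta!^2$ is normalized for every multi-index $\beta$. This Gevrey class contains compactly supported functions. It is closed under products and derivatives, at the price of a constant factor in $h$. All cutoff functions below are taken from it.

Let $\omega$ be radial, supported in the unit ball, with integral one. Put $\omega_u=u^{-d}\omega(\cdot/u)$ for $u<L$, and $\omega_L=L^{-d}$. Then $k_u=\omega_{u/2}-\omega_u=\nabla^2g_u$, where $g_u$ is supported in the ball of radius $u$. Let $S$ and $\Omega$ be the symmetric and antisymmetric parts of $\nabla v$. From $\nabla^2v=2\nabla\cdot S$ we get
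\begin{equation}
k_u*v=K_u*S\,,\qquad k_u*\Omega=K'_u*S\,.
\end{equation}
Here $K_u=2\nabla g_u$, and $K_u/u$ and $K_u'$ are smooth kernels of scale $u$. We call these contributions \emph{bands}.

The rigid motion that follows the fluid near $x$ at scale $r$ is
\[
V_{r,x}(y')=(\omega_r*v)(x)+(y'-x)\cdot(\omega_r*\Omega)(x)\,,\qquad V_{L,x}=0\,.
\]
Using $\partial_c\Omega_{ab}=\partial_aS_{bc}-\partial_bS_{ac}$ and integrating along the segment from $x$ to $y'$, we obtain for $|y'-x|\le Cr$
\begin{equation}
v(y')-V_{r,x}(y')=\sum_{u\le r}(K_u*S)(y')+\int dy\,\tilde K_r(y'-x,y-x)\,S(y)\,. \label{korn}
\end{equation}
The kernel $\tilde K_r$ is smooth on the scale $r$, supported in $|y-x|\le Cr$, and of order $r^{-d}|y'-x|$. It vanishes for $r=L$. On a field evaluated at $x$ we write $\mathcal D_r=D_v-D_{V_{r,x}}$. By Eq.~\eqref{korn}, $\mathcal D_r$ depends on $v$ only through the nearby strain.

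\paragraph{Clusters.}
Consider a covariant tensor-valued polynomial
\begin{equation}
A(x)=\int\mu(d\iota)\prod_i\Phi\big(\psi_{\iota,i}(\cdot-x)\big)\,,\qquad
[A]\equiv\int|\mu|(d\iota)\,\Big\|\prod_iW(\psi_{\iota,i})\Big\|\ge\|A\|\,.
\end{equation}
We call $A$ a \emph{raw cluster} of radius $r$, \emph{complexity} $H$ and \emph{amplitude} $a$ if its degree is at most $H$, all $\psi$ have resolution $h=2^{-H}r$ on balls with radii in $[h,r]$, and
\begin{equation}
2\|A\|\le a\,,\qquad[A]\le2^Ha\,.
\end{equation}
It is a \emph{cluster} if it also has a hole, meaning that all $\psi$ vanish within distance $h$ of $x$. The complexity can always be increased. We need two operations.

The first is deformation, $\mathcal D_rA(x)=\int dy\,\Xi(y,x)S(y)$. By Eq.~\eqref{korn}, one function $\psi$ in each monomial is replaced by $K_u(\cdot-y)\nabla\psi$ or by $\tilde K_r\nabla\psi$. Its support does not grow, so a hole is preserved. The bands $u\ge h$ and $\tilde K_r$ together give a part with resolution $ch$ and $\int dy\,[\Xi]\le2^{CH}a$.

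For $u=2^{-i}h$, the new function is $Cu/(h\ell^d)$ times a normalized function on a ball of radius $u$. The point $y$ ranges over a volume $C\ell^d$, and $W$ increases by at most $(\ell/u)^\alpha$. This part, the \emph{tail} of index $i$, has resolution $cu$ and
\begin{equation}
\int dy\,[\Xi]\le C H\,\frac uh\Big(\frac ru\Big)^{\alpha}[A]\le2^{CH-(1-\alpha)i}\,a\,. \label{tail}
\end{equation}

The second operation creates a hole. Multiply all $\psi$ by a radial cutoff $\chi_u$ that vanishes within $u$ of $x$ and equals one beyond $2u$, and call the result $A_u$. For $u\le h$ each multiplication costs a constant factor, so $[A_u]\le C^H[A]$. In $A_{u/2}-A_u$ one function is multiplied by $\chi_{u/2}-\chi_u$. It becomes $C(u/\ell)^d$ times a normalized function on a ball of radius $2u$. Hence
\[
[A_{u/2}-A_u]\le C^H(u/h)^{d-\alpha}[A]\,.
\]
Starting the telescoping sum at $u=2^{-CH}r$, we conclude that
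\begin{equation}
\text{a raw cluster is a sum over $i\ge0$ of clusters with complexity $C(H+i)$ and amplitude $2^{1-i}a$.} \label{hole}
\end{equation}

\paragraph{Chains.}
A \emph{chain} is a stress $\Sigma_n$ built from clusters $A_1,\dots,A_n$, with data $(r_j,H_j,a_j)$ and $H_j\ge J$, by
\begin{equation}
\Sigma_j=A_j\bar\Sigma_{j-1}\,,\qquad\bar\Sigma_j=\omega_{b_j}*\Sigma_j\,,\qquad b_j=2^{-4H_j}r_j\,,\qquad\bar\Sigma_0=1\,.
\end{equation}
The first cluster is $\mathbb S$-valued, has $r_1=L$, and carries an additional factor $e^{iq\cdot x}$ or $e^{ip\cdot x}$. The others map $\mathbb S$ to itself and are covariant under the cubic group. We require
\begin{equation}
r_{j+1}\le b_j\,,\qquad b_n\le r_m\,2^{-P(H_m+\dots+H_{n-1})}\quad\text{for all }m<n\,. \label{chain}
\end{equation}
The \emph{next scale} of the chain is $r_{n+1}=2^{-PH_n}b_n$, and its \emph{weight} is $a_1\cdots a_n\,(L/r_{n+1})^\kappa$. Equation~\eqref{chain} implies
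\begin{equation}
\prod_{l=m}^{n}\frac{r_{l+1}}{b_l}=2^{4\sum_{l\ge m}H_l}\,\frac{r_{n+1}}{r_m}\,,\qquad
2^{\sum_{l\ge m}H_l}\le\Big(\frac{r_m}{r_{n+1}}\Big)^{1/P}. \label{gap}
\end{equation}
For large $P$, any factor $2^{CH_l}$ can therefore be absorbed into a small power of $r_m/r_{n+1}$.

When the convolutions are written out, the clusters $A_{j+1},\dots,A_n$ lie within $2b_j$ of the position of $A_j$. This is deep inside the hole of $A_j$, whose radius is $2^{3H_j}b_j$. Equation~\eqref{fac} thus gives
\begin{equation}
\|\Sigma_n\|\le a_1\cdots a_n\,. \label{prod}
\end{equation}

\paragraph{Elementary observable.}
For large $\ell$ we need a centered, cubic-covariant, $\mathbb S$-valued quadratic observable $\tau_\ell$ of radius $\ell$, with $[\tau_\ell]\le C$ and resolution $c\ell$. Its cell-averaged mean response to a uniform strain $S$ should equal $S$.

Let $G_\ell(w)$ be the cell-averaged two-point function of $\Phi$ on $\mathbb Z^d$ at separation $\ell w$, divided by $m(\ell)^2$. For $|w|\le1$ it lies between $c$ and $C|w|^{-2\Delta}$. For $|w|\ge1$ it is at most $C|w|^{-2\delta}$, by Eq.~\eqref{mix}. Every weak limit point $G_\infty$ is therefore a nonzero function that vanishes at infinity. It cannot be invariant under the flow $e^{tS}$ for $0\neq S\in\mathbb S$, since almost every orbit escapes to infinity.

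Hence there is a smooth, compactly supported, $\mathbb S$-valued $\mathfrak h$ with $\int G_\infty\,(Sw\cdot\nabla)\mathfrak h=S$ for all $S\in\mathbb S$. Averaging over the cubic group makes $\mathfrak h$ covariant. For small fixed $\varepsilon$, the observable
\begin{equation}
m(\ell)^{-2}\int dw\,\mathfrak h(w)\,(\omega_{\varepsilon\ell}*\Phi)(x)\,(\omega_{\varepsilon\ell}*\Phi)(x+\ell w)
\end{equation}
then has response close to the identity whenever $G_\ell$ is close to $G_\infty$. By compactness, finitely many choices of $(\mathfrak h,\varepsilon)$ cover all large $\ell$. Multiplying by the inverse response, and rescaling $\ell$ by a constant, gives $\tau_\ell$. Its norm is bounded by Eq.~\eqref{Wmom}. On the torus its response is $1+O((\ell/L)^{2\delta})$.

For $r\ge L^{1/2}$ we now put
\begin{equation}
\tau=\frac1J\sum_{i=1}^J\tau_{\ell_i}\,,\quad\ell_i=2^{-J-i}r\,,\qquad
\mathcal D_r\tau(x)=\int dy\,\Xi_\tau(y,x)S(y)\,,\qquad E(y)=\int dx\,\Xi_\tau(y,x)\,.
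\end{equation}
The bands $u=2^{-4J-i}r$ with $i\ge1$ are tails. As in Eq.~\eqref{tail}, they have amplitude $C2^{-c(J+i)}$ and complexity $C(J+i)$. We claim that, without these tails and for large $L$,
\begin{equation}
1-E\ \text{ is a raw cluster of radius $Cr$, complexity $CJ$ and amplitude $\varepsilon_J$, with }\ \varepsilon_J\to0\ \text{ as }J\to\infty\,. \label{elem}
\end{equation}
Only the amplitude requires proof, and we may take $\varepsilon_J\ge2^{-J}$. All remaining fields are smooth on a scale that diverges with $L$. Their moments thus differ from their cell averages by $o(1)$.

The part of $E$ that comes from $\tilde K_r$ has as its mean the response to a uniform strain, which is $1+O(2^{-2\delta J})$. Its integrand has norm $O(r^{-d})$ and radius $2^{-J}r$. Its fluctuation is therefore $O(2^{-\delta J})$.

The band $u$ of $\tau_{\ell_i}$ contributes $X_{i,u}=K_u*\mathfrak F_i$, where $\mathfrak F_i$ is the force density of $\int\tau_{\ell_i}$. It is centered, because $K_u$ is a gradient. For $u\le\ell_i$, the estimate leading to Eq.~\eqref{tail} gives $\|X_{i,u}\|\le C(u/\ell_i)^{1-\alpha}$. For $u>\ell_i$ we split $K_u$ into its value at $x$ and the remainder. The first piece multiplies $\nabla_x\tau_{\ell_i}(x)$ and can be integrated by parts. Both integrands then have norm $O(u^{-d})$, so $\|X_{i,u}\|\le C(\ell_i/u)^\delta+o(1)$.

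These bounds are summable over the ratio $u/\ell_i$, uniformly in $i$. At a fixed ratio, $X_{i,u}$ is the divergence of a field of norm $O(u)$, while $\|\nabla X_{i,u}\|=O(1/u)$. One integration by parts shows that the terms $i$ and $i'$ have cell-averaged covariance $O(2^{-|i-i'|})$. Their average over $i$ is thus $O(J^{-1/2})$. Dominated convergence in the sum over ratios proves Eq.~\eqref{elem}.

\paragraph{One screening step.}
Consider a chain with $r_{n+1}\ge L^{1/2}$. Take $\tau$ with $r=r_{n+1}$, and define from the inside out
\begin{equation}
\Theta_{n+1}=\tau\,,\qquad U_j=\omega_{b_j}*\Theta_{j+1}\,,\qquad\Theta_j=A_jU_j\,,\qquad f=\int\Theta_1=\int\bar\Sigma_n\,\tau\,.
\end{equation}
We shall show that
\begin{equation}
\int\Sigma_nS-D_vf=\sum\int\Sigma'S\,, \label{step}
\end{equation}
where the sum runs over chains $\Sigma'$ whose total weight is at most half that of $\Sigma_n$.

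Let $\mathcal R\Theta_j(x)$ be the derivative of $\Theta_j(x)$ under rotations of $\Phi$ about $x$. Since $\omega$ is radial,
\[
\mathcal R\Theta_j=(\mathcal RA_j)U_j+A_j\,\omega_{b_j}*\mathcal R\Theta_{j+1}\,,\qquad\|\mathcal RA_j\|\le2^{CH_j}a_j\,.
\]
For $j\ge2$ both $\Theta_j$ and $\mathcal R\Theta_j$ are centered. The reason is that the cubic group leaves no nonzero tensor invariant in $\mathbb S$, or in the product of $\mathbb S$ with the antisymmetric tensors. We apply Eqs.~\eqref{lln} and \eqref{fac} alternately, starting from $\tau$, which has radius $2^{-J}r_{n+1}$. For any kernel $k$ of scale $u\ge r_j$ this gives
\begin{equation}
\Big\|\int k\,\Theta_j\Big\|+\Big\|\int k\,\mathcal R\Theta_j\Big\|
\le C\,2^{-\delta J}\Big(\frac{r_j}u\Big)^{\delta}\prod_{l=j}^n2^{CH_l}a_l\Big(\frac{r_{l+1}}{b_l}\Big)^{\delta}
\le C\Big(\frac{2^{-J}r_{n+1}}u\Big)^{\delta/2}a_j\cdots a_n\,. \label{decay}
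\end{equation}
The last step uses Eq.~\eqref{gap}.

Next we compute $D_vf$. For $j=1$ we have $\mathcal D_{r_1}=D_v$. The Leibniz rule gives
\begin{equation}
\mathcal D_{r_j}\Theta_j(x)=(\mathcal D_{r_j}A_j)U_j+A_j(x)\int dx'\,\omega_{b_j}(x-x')\Big[\mathcal D_{r_{j+1}}\Theta_{j+1}(x')+D_M\Theta_{j+1}(x')\Big]\,, \label{leib}
\end{equation}
with the rigid motion $M=V_{r_{j+1},x'}-V_{r_j,x}$. Let $w$ be its velocity at $x'$ and $\Omega_M$ its angular velocity. Then $D_M\Theta=-w\cdot\nabla\Theta+\Omega_M\mathcal R\Theta$. Since $w$ is divergence free in $x'$, the gradient can be moved onto $\omega_{b_j}$.

Iterating Eq.~\eqref{leib} expresses the left-hand side of Eq.~\eqref{step} through stresses of the form $\int dx\,\Xi(y,x)\bar\Sigma_{m-1}(x)$. We call such a stress a \emph{term of level} $m$. Its \emph{size} is $\int dw\,\sup_x\|\Xi(x+w,x)\|$. With one exception noted below, $\Xi$ is supported in $|y-x|\le Cr_m$ and depends only on $\Phi$ within $Cr_m$ of $y$. To turn a term into chains we use
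\begin{align}
\int dx\,\Xi(y,x)\bar\Sigma_{m-1}(x)&=\Big[\int dx\,\Xi(y,x)\Big]\bar\Sigma_{m-1}(y)+\int dx'\,\Xi'(y,x')\bar\Sigma_{m-2}(x')\,,\label{anchor}\\
\Xi'(y,x')&=\int dx\,\Xi(y,x)\big[\omega_{b_{m-1}}(x-x')-\omega_{b_{m-1}}(y-x')\big]A_{m-1}(x')\,.\nonumber
\end{align}
The first bracket is a raw cluster, which ends a chain at level $m$. The rest is a term of level $m-1$. By Eq.~\eqref{fac}, its size is at most $C(r_m/b_{m-1})\,a_{m-1}$ times that of $\Xi$.

If the raw cluster has radius larger than $b_{m-1}$, then $r_m/b_{m-1}\ge c$. In that case we write out $\bar\Sigma_{m-1}(y)$ and include the first part in $\Xi'$, with the same bound. We repeat Eq.~\eqref{anchor} down to level $1$, where a term is already a raw cluster. There are four kinds of terms.

(i) The smoothing error $\Sigma_n-\bar\Sigma_n$ has level $n$ and $\Xi=[\delta-\omega_{b_n}](y-x)\,A_n(x)$, with $\delta$ the Dirac function. Its raw cluster is $A_n-\omega_{b_n}*A_n$. Differentiating one function at a time bounds its amplitude by $CH_n2^{-3H_n}[A_n]\le2^{-H_n}a_n$. Since $|y-x|\le b_n$, the term passed to level $n-1$ also gains a factor $2^{-H_n}=(b_n/r_n)^{1/4}$. By Eq.~\eqref{chain}, the raw cluster produced at level $m$ has amplitude $C(b_n/r_m)^{1/8}a_m\cdots a_n$.

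(ii) The main term has level $n+1$ and $\Xi=\delta-\Xi_\tau$. Its raw cluster is $1-E$, which is controlled by Eq.~\eqref{elem}. The term passed to level $n$ has size at most $2^{CJ}(r_{n+1}/b_n)\,a_n$, and $r_{n+1}/b_n\le2^{-PJ}$. Tails gain a further factor $2^{-ci}$.

(iii) The deformation $(\mathcal D_{r_j}A_j)U_j$ has level $j$. Its first factor still has a hole. By Eqs.~\eqref{fac} and \eqref{decay} its size is at most
\begin{equation}
2^{CH_j}\big(2^{-J}r_{n+1}/b_j\big)^{\delta/2}\,a_j\cdots a_n\,, \label{size}
\end{equation}
with an additional factor $2^{-(1-\alpha)i}$ for the tails.

(iv) For the terms containing $M$ we decompose
\[
M=\sum_{r_{j+1}<u\le r_j}\big(V_{u/2,x'}-V_{u,x'}\big)+\big(V_{r_j,x'}-V_{r_j,x}\big)\,.
\]
The band $u$ has velocity $(K_u*S)(x')$ and angular velocity $(K'_u*S)(x')$. The last bracket is a smooth functional of $S$ on the scale $r_j$, as in Eq.~\eqref{korn}. In each case $\Theta_{j+1}$ or $\mathcal R\Theta_{j+1}$ is integrated over $x'$ against a kernel of scale $\min(u,b_j)$, so Eq.~\eqref{decay} applies.

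The velocity parts carry a factor $u/b_j$. Summed over $u$, they give a term of level $j$ that obeys Eq.~\eqref{size}. So do the last bracket and the rotation parts with $u>b_j/4$.

The rotation parts with $u\le b_j/4$ are the exception mentioned above. We read them as terms of level $j+1$, with $\Xi=K'_u(x'-y)\,\mathcal R\Theta_{j+1}(x')$. Their raw clusters have radius $2u$. By Eq.~\eqref{decay}, their amplitude is $C(2^{-J}r_{n+1}/u)^{\delta/2}a_{j+1}\cdots a_n$. In the term passed to level $j$, the difference of the two functions $\omega$ supplies a factor $u/b_j$, and Eq.~\eqref{decay} again applies at scale $u$. The sum over $u$ obeys Eq.~\eqref{size}.

\paragraph{Weights of the new chains.}
Apart from the cluster in Eq.~\eqref{elem}, consider any raw cluster produced above, at level $m$ and with radius $r'\ge r_m$. We assign to it the \emph{order}
\begin{equation}
N=\log(r'/b_n)\quad\text{in case (i)}\,,\qquad N=J+\log(r'/r_{n+1})+i\quad\text{otherwise}\,.
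\end{equation}
Here $i$ is the tail index, or zero. Always $N\ge J$, and there are at most $CN^3$ raw clusters of order $N$. The bounds in (i)--(iv), the factors from Eq.~\eqref{anchor}, and Eq.~\eqref{gap} show that for large $P$ each of them has
\begin{equation}
\text{amplitude }\ C\,2^{-cN}a_m\cdots a_n\qquad\text{and complexity }\ CN\,. \label{order}
\end{equation}

To verify the complexity, note that $H_m+\dots+H_n\le CN$. This bounds the degree. All functions $\psi$ have resolution at least $2^{-CN}r'$. Each monomial is a product of monomials of $A_m,\dots,A_n$ and, except in case (i), of $\tau$, with at most one function differentiated. These factors occupy nested annuli. Applying Eq.~\eqref{fac} to the products of the $W$'s, and integrating over positions, bounds $[\,\cdot\,]$ by $2^{CN}a_m\cdots a_n$. All operations used commute with the cubic group.

We now apply Eq.~\eqref{hole}. By enlarging the constant in the new complexity $H'$ we can ensure that $b'=2^{-4H'}r'$ satisfies $b'\le b_n/2$, and also $b'\le r_{n+1}$ if $m=n+1$. Then Eq.~\eqref{chain} for the new chain follows from that for the old one. Because $r'\ge r_{n+1}$, the next scale of the new chain is at least $2^{-(P+4)H'}r_{n+1}$. The total weight of the new chains, divided by that of $\Sigma_n$, is therefore at most
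\begin{equation}
C\varepsilon_J\,2^{C\kappa(P+4)J}+C\sum_{N\ge J}N^3\,2^{-cN+C\kappa(P+4)N}\,.
\end{equation}
We choose $J$ so large that $\varepsilon_J$ and $\sum_{N\ge J}N^32^{-cN/2}$ are sufficiently small. We then choose $\kappa>0$ with $C\kappa(P+4)J\le\min(1,c/2)$. The ratio is now below $\frac12$, which proves Eq.~\eqref{step}.

\paragraph{Iteration.}
The external stress $\Sigma^0$ is a chain with one cluster of degree zero. The stress of $D_vO_p$ is a sum over bands $u=2^{-i}L$ of raw clusters with amplitude $C2^{-(1-\alpha)i}$ and complexity $C(1+i)$. By Eq.~\eqref{hole} it is a sum of chains of length one. In both cases the total initial weight is bounded independently of $J$, because $\kappa(P+4)J\le C$.

We apply Eq.~\eqref{step} to every chain whose next scale is at least $L^{1/2}$, and repeat this for the new chains. The last smoothing radius $b_n$ at least halves in each step. Each step produces only finitely many chains that need further treatment, so the process terminates. Let $f$ be the sum of all trial functions, and $\Sigma$ the sum of all untreated chains. The weights of all generations add up to at most twice the initial weight. By Eq.~\eqref{prod}, and by Eq.~\eqref{decay} for $U_1$,
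\begin{equation}
O-D_vf=\int\Sigma\,S\,,\qquad\|\Sigma\|\le CL^{-\kappa/2}\,,\qquad\|f\|\le C\,2^{-\delta J/2}L^d\,.
\end{equation}
For large $J$ the last bound is below $\frac12\|O_p\|$.

From here on, constants may depend on $J$ and $P$. To estimate the diffusion cost, note that $\nabla\,\delta f/\delta\Phi$ replaces one factor $\Phi(\psi)$ by $\nabla\psi$. This is integrated over positions, and
\[
\int|\nabla\psi|\le1/\ell\le\ell^{\Delta-1}W(\psi)\,.
\]
All balls in $f$ have $\ell\ge cL^{1/2}$, and the degree of $f$ is $O(\log L)$. Each treated chain has $2^{\sum_jH_j}\le L^{1/P}$ by Eq.~\eqref{gap}. Hence
\begin{equation}
\big\|\nabla\,\delta f/\delta\Phi\big\|\le C\,L^{1/P-(1-\Delta)/2}\log L\le CL^{-\kappa/2}
\end{equation}
for $P>8/(1-\Delta)$ and $\kappa<(1-\Delta)/2$.

It remains to pass from $\Phi$ to $\phi$. All functions $\psi$ in $f$ have resolution at least $cL^{1/2}$. Their Fourier coefficients above $\Lambda/2$ are therefore bounded by $e^{-cL^{1/4}}$, with a summable tail. The coefficients of $f$, and the moments of its monomials, are at most $e^{C\ln^2L}$.

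The velocity has no modes above $\Lambda/2$. We may thus replace $\Phi$ by its projection $\mathcal P\Phi$ in $f$, and $D_v$ by the truncated advection of Eq.~\eqref{eom}, with errors smaller than any power of $L$. These errors are linear in $v$ and can be included in $\Sigma$. The random translation only shifts $\Sigma$ and multiplies $f$ and $\Sigma$ by a phase, so it changes none of the norms. Finally, we replace $\Sigma$ by its conditional expectation given $\phi$. This preserves the identity and cannot increase $\int\langle|\Sigma|^2\rangle$. Equation~\eqref{screen} follows, and with it Eq.~\eqref{main}.

\end{document}
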